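\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Counting Singular Orbits of Pseudo-Anosov Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a closed orientable 3-manifold triangulated with $t$ tetrahedra, the links of singular orbits of pseudo-Anosov flows, together with their degeneracy curves, fall into at most $2^{20t}$ isotopy classes. The manifold may be toroidal, the triangulation is arbitrary, and exponential growth in $t$ does occur.
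\end{abstract}

\maketitle

\section{Introduction}

In this paper, we count the links that occur as the singular set of a pseudo-Anosov flow on a given closed orientable 3-manifold $M$. We prove that there are finitely many up to isotopy, whether or not $M$ contains essential tori, and we bound their number explicitly in terms of any triangulation of $M$. The tools are essential laminations and a partial form of normal surface theory.

A pseudo-Anosov flow preserves a stable and an unstable foliation, which have pronged singularities along finitely many closed orbits. The \emph{degeneracy curves} record how the prongs twist around these orbits. Pinning down the singular orbits and their degeneracy curves is the first step in several approaches to the following problem.

\begin{conjecture}[The Finiteness Conjecture]
The transitive pseudo-Anosov flows on a closed 3-manifold fall into finitely many orbit equivalence classes.
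\end{conjecture}

Li \cite[Theorem A]{Li} proved that on a closed \emph{atoroidal} 3-manifold, the singular orbits and degeneracy curves of pseudo-Anosov flows form finitely many isotopy classes. Barthelm\'e--Tsang--Zung \cite{BTZ} used her theorem to prove the conjecture for flows without perfect fits, and Gabai--Li \cite{GL} used it to prove the conjecture for all closed hyperbolic 3-manifolds. By contact methods, Bowden--Colin \cite{BC} proved the conjecture on hyperbolic manifolds for Anosov flows, and for flows whose singular orbits have atoroidal complement. For toroidal manifolds the conjecture is, to our knowledge, open. Barthelm\'e--Paulet \cite{BP} prove it up to finite covers for graph manifolds, and Gabai--Li expect that their methods can be extended to the toroidal case.

Li's proof uses Gabai's theorem \cite{Gabai} that a closed orientable atoroidal 3-manifold has a triangulation to which every nowhere dense essential lamination can be normalized. This is the source of the atoroidal hypothesis. It also leaves the result without a bound, since the size of that triangulation is not controlled; see \cite{AL} for an algorithmic counterpart of Gabai's work. In \cite[\S 5]{Li}, Li asks for an effective bound, and for a way to generate the possible singular orbits from an arbitrary triangulation. Our main theorem removes the atoroidal hypothesis and gives such a bound. As in Gabai's theorem, manifolds are assumed orientable.

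By the \emph{singular data} of a flow we mean the pair $(V,D)$, where $V$ is a tubular neighborhood of the singular orbits and $D\subset\partial V$ is the link of degeneracy curves.

\begin{customthm}{A}\label{thmA}
Let $M$ be a closed orientable 3-manifold that has a triangulation with $t$ tetrahedra. Then the singular data of all pseudo-Anosov flows on $M$ fall into at most $2^{20t}$ isotopy classes. In particular, at most $2^{20t}$ isotopy classes of links arise as the singular orbits of pseudo-Anosov flows on $M$.
\end{customthm}

The flows need not be transitive. The count is up to isotopy, and not merely up to homeomorphism, although the mapping class group of a toroidal manifold can be infinite.

Theorem \ref{thmA} comes from a normal form for the degeneracy curves. Let $q$ assign to each tetrahedron either one of its three normal quadrilateral types or nothing. In Section \ref{standard} we associate to $q$ a \emph{standard link} $K_q$, made of six straight segments in each tetrahedron.

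\begin{customthm}{B}\label{thmB}
Let $\tau$ be any triangulation, with $t$ tetrahedra, of a closed orientable 3-manifold $M$. The link of degeneracy curves of every pseudo-Anosov flow on $M$ is isotopic to a sublink of one of the $4^t$ standard links of $\tau$. Hence there are at most $2^{8t}$ isotopy classes of such links. Moreover, every pseudo-Anosov flow on $M$ has at most $2t$ singular orbits and at most $6t$ degeneracy curves.
\end{customthm}

Thus a list containing all links of degeneracy curves can be written down in exponential time, directly from the face pairings of $\tau$. No subexponential list exists in general, and Theorems \ref{thmA} and \ref{thmB} are optimal up to the constants in the exponents.

\begin{customthm}{C}\label{thmC}
There is a constant $t_0$ such that for every $k\geq1$, some closed orientable 3-manifold triangulated with $kt_0$ tetrahedra carries $2^k$ pseudo-Anosov flows whose links of singular orbits are pairwise non-isotopic, as are their links of degeneracy curves.
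\end{customthm}

We do not prove the Finiteness Conjecture itself. Theorem \ref{thmA} reduces it, on every closed orientable 3-manifold, to flows with prescribed singular data. Together with a theorem of \cite{BTZ}, it also gives the following case of the conjecture, with no hypothesis on tori. The terminology is recalled in Section \ref{orbits}.

\begin{corollary}\label{positive}
Up to orbit equivalence, a closed oriented 3-manifold carries only finitely many pseudo-Anosov flows that are strictly positive relative to their singular orbits.
\end{corollary}

\subsection*{Idea of the proof}
We borrow from \cite{Li} the idea of locating the degeneracy curves next to the non-product pieces into which a triangulation cuts the complement of the stable lamination. The observation that such pieces are few goes back to Kneser.

The difficulty is that normalizing a lamination is an infinite process, whose limit need not be isotopic to the lamination one started with \cite{Brittenham, Gabai}. We avoid it by never normalizing the whole lamination. In the universal cover, the edges of a tetrahedron pass through two different cusps of only finitely many complementary regions. The usual move that pushes an edge across a disk cannot enlarge this finite set. So finitely many moves normalize the boundary of each region on the 2-skeleton, near all tetrahedra where this happens. The non-product pieces found there assemble into a sublink of a standard link. A mod 2 homology computation in a cyclic cover shows that this sublink contains every degeneracy curve.

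As in \cite{Li}, we pass from degeneracy curves to singular orbits through the JSJ decomposition of their complement. We make this step quantitative with Kneser--Haken finiteness.

\subsection*{Outline of the paper}
Section \ref{prelim} collects facts about stable laminations and defines the standard links. We prove Theorem \ref{thmB} in Section \ref{curves}, Theorem \ref{thmA} and Corollary \ref{positive} in Section \ref{orbits}, and Theorem \ref{thmC} in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a closed connected orientable 3-manifold, $\wt M$ is its universal cover, and $\pi=\pi_1(M)$. We fix a Riemannian metric on $M$ and lift it to $\wt M$.

\subsection{Pseudo-Anosov Flows}
We refer to \cite{BM} for the definition of a pseudo-Anosov flow. A singular orbit $\gamma$ has $p\geq3$ stable prongs. Since $M$ is orientable, the first return map rotates the prongs, say with $n$ cycles of length $m$, so that $p=nm$. The local stable half-leaves meet the boundary of a tubular neighborhood $V_\gamma$ in $n$ parallel curves, each homotopic to $\gamma^m$. These are the degeneracy curves of $\gamma$. We write $V=\bigcup V_\gamma$, and call the union $D$ of all degeneracy curves the \emph{degeneracy link}. Links are unoriented.

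Splitting the stable foliation along its singular leaves gives the \emph{stable lamination} $\Lambda$. It is an essential lamination with one complementary region for each singular orbit, which is an ideal polygon bundle over the circle. In particular, $M$ is irreducible and $\wt M\cong\R^3$. After an isotopy, the leaves of $\Lambda$ are smooth \cite{CalSmooth}.

Let $\wt\Lambda$ be the lift of $\Lambda$ to $\wt M$. A \emph{region} is the closure of a component of $\wt M-\wt\Lambda$. We use the following standard facts; see \cite{GO} and \cite[Chapter 6]{CalBook}.

\begin{enumerate}
\item[(L1)] Every leaf of $\wt\Lambda$ is a properly embedded plane, and so separates $\wt M$. Every point of $\wt\Lambda$ has a product chart meeting each leaf in at most one plaque.
\item[(L2)] The regions are pairwise disjoint, and the leaves coming from nonsingular stable leaves meet no region. A region $C$ is homeomorphic to $\Pi\times\R$, where $\Pi$ is an ideal $p$-gon with $p\geq3$. Its $p$ boundary components are leaves, which we call its \emph{walls}. The stabilizer of $C$ is infinite cyclic, generated by the product of a rotation and a translation.
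\item[(L3)] Join the center of $\Pi$ to its ideal vertices by $p$ rays. Their products with $\R$ are closed half-planes, the \emph{pages} of $C$, whose common boundary is the \emph{binding} of $C$. We choose them equivariantly. Each page runs between two consecutive walls, and there is $r>0$ such that every point of every page is within distance $r$ of both of these walls.
\item[(L4)] The walls project to finitely many annular leaves of $\Lambda$, the \emph{boundary leaves}. A link consisting of one essential simple closed curve in each boundary leaf is isotopic to $D$.
\end{enumerate}

\subsection{Triangulations and Standard Links}\label{standard}
A triangulation $\tau$ of $M$ consists of $t$ tetrahedra whose faces are identified in pairs by affine maps, so it has $2t$ faces. It need not be simplicial. When we intersect a subset of $M$ or $\wt M$ with a simplex, we mean its preimage in the model simplex. Triangulations are taken to be piecewise smooth.

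Let $\sigma$ be a tetrahedron with vertices $a,b,c,d$ and barycentric coordinates $x_a,x_b,x_c,x_d$. In the face $abc$, next to the edge $ab$, mark the point
\[[ab,c]=\tfrac15(2a+2b+c).\]
This gives three marked points in each face, and the face identifications respect them.

\begin{definition}
A \emph{state} of $\sigma$ is one of the following four ways of joining its twelve marked points by six straight \emph{chords}.
\begin{itemize}
\item In the \emph{empty state}, $[ab,c]$ is joined to $[ab,d]$, and likewise at the other five edges.
\item For each of the three partitions $ab|cd$ of the vertices into pairs, the \emph{state $ab|cd$} has the chords
\begin{gather*}
[ab,c]\text{--}[ab,d],\qquad [ac,b]\text{--}[ad,b],\qquad [bc,a]\text{--}[bd,a],\\
[cd,a]\text{--}[cd,b],\qquad [ac,d]\text{--}[bc,d],\qquad [ad,c]\text{--}[bd,c].
\end{gather*}
\end{itemize}
If $q$ assigns a state to each tetrahedron of $\tau$, the \emph{standard link} $K_q$ is the union of the resulting $6t$ chords.
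\end{definition}

These links are modeled on the branch loci of the normal branched surfaces of Floyd--Oertel \cite{FO}.

Each chord cobounds a flat disk with an arc of $\partial\sigma$, which we call its \emph{shadow}. For $[ab,c]$--$[ab,d]$, take the triangle $\{x_a=x_b\geq 2/5\}$. The shadow is then a short arc across $ab$. For $[ac,b]$--$[ad,b]$, take the rectangle $\{x_a+x_b=3/5,\ x_b\leq1/5\}$. The shadow then crosses $ac$, cuts off the corner $a$ of the face $acd$, and crosses $ad$. The other chords are treated symmetrically. In each state the six disks are disjoint. Hence $K_q$ is an embedded link, and the chords of a state are obtained, up to isotopy, by pushing their shadows into $\sigma$.

\section{Finiteness of Degeneracy Curves}\label{curves}

This section proves Theorem \ref{thmB}. Fix a triangulation $\tau$ with $t$ tetrahedra and a pseudo-Anosov flow with at least one singular orbit. We keep $\Lambda$ fixed and move $\tau$ by ambient isotopy, which does not change the isotopy classes of the standard links. Let $\wt\tau$ be the lifted triangulation.

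\begin{definition}
A compact set $Z\subset\wt M$ is \emph{thick} at a region $C$ if it meets at least two pages of $C$, and \emph{thin} at $C$ otherwise.
\end{definition}

Pages are disjoint from $\wt\Lambda$, so adding a compact subset of $\wt\Lambda$ to $Z$ does not change where $Z$ is thick.

\begin{lemma}\label{thick}
A compact set $Z\subset\wt M$ is thick at only finitely many regions. Moreover, $Z$ has a neighborhood whose compact subsets are thick only at regions where $Z$ is thick.
\end{lemma}

\begin{proof}
Suppose that $Z$ is thick at distinct regions $C_1,C_2,\dots$. Since $p\geq3$, two pages of a region are together adjacent to at least three walls. By (L3), the closed $r$-neighborhood of $Z$ contains points $y_j^1,y_j^2,y_j^3$ on three different walls of $C_j$. Pass to a subsequence so that, for each $i=1,2,3$, the points $y^i_j$ lie in a single chart $U^i$ as in (L1), on plaques that are strictly monotone in $j$.

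The wall of $C_2$ through $y_2^i$ meets $U^i$ in one plaque, which lies between $y^i_1$ and $y^i_3$. So this wall separates $C_1$ from $C_3$ in $\wt M$, and this holds for three different walls of $C_2$. But $\wt M-C_2$ has one component behind each wall, and each of $C_1$ and $C_3$ lies in one of these components. So at most two walls of $C_2$ separate them, a contradiction.

For the second statement, take a compact neighborhood $N$ of $Z$. For each of the finitely many regions at which $N$ is thick, remove from $N$ those pages that miss $Z$. What remains is the desired neighborhood.
\end{proof}

We say that a tetrahedron of $\wt\tau$ is thick at $C$ if its \emph{1-skeleton} is thick at $C$.

\begin{definition}
Let $\sigma$ be a tetrahedron of $\wt\tau$ and $C$ a region. The pair $(\sigma,C)$ is \emph{relevant} if, in the dual graph of $\wt\tau$, the tetrahedron $\sigma$ is within distance $2t$ of a tetrahedron that is thick at $C$. The position of $\tau$ is \emph{admissible} if
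\begin{enumerate}
\item no vertex of $\wt\tau$ lies in a region, and no edge meets a binding;
\item for every relevant pair $(\sigma,C)$, the edges and faces of $\sigma$ are transverse to $\partial C$.
\end{enumerate}
The \emph{weight} of an admissible position is the number of $\pi$-orbits of points that lie in $\sigma^{(1)}\cap\partial C$ for some relevant pair $(\sigma,C)$.
\end{definition}

By Lemma \ref{thick}, there are finitely many $\pi$-orbits of relevant pairs, so the weight is finite. Admissible positions exist. Indeed, first move the vertices into leaves that meet no region. By Lemma \ref{thick}, a small perturbation creates no new relevant pairs. So it suffices to put $\tau$, keeping its vertices fixed, in general position with respect to the image of the bindings and a compact subsurface of the boundary leaves.

\emph{For the rest of this section, $\tau$ is in an admissible position of least weight.}

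\begin{lemma}\label{normal}
If $(\sigma,C)$ is relevant, then each component of $\partial\sigma\cap\partial C$ meets each edge of $\sigma$ at most once.
\end{lemma}

\begin{proof}
Suppose that a component $\kappa$, lying in a wall $P$, meets an edge $e$ at least twice. Choose points $x,y\in\kappa\cap e$ that are consecutive along $e$. The segment $[x,y]\subset e$ lies in one of the two disks into which $\kappa$ divides $\partial\sigma$, and cuts off a subdisk of it. Choose a collar of $\partial\sigma$ in $\sigma$ in which $P$ is a product, and push the subdisk along the collar, keeping only $[x,y]$ fixed. We obtain a disk $E$ with $E\cap\partial\sigma=[x,y]$, the rest of whose boundary is an arc $\alpha\subset P$. Near $\alpha$, the disk $E$ lies on one side of $P$. It embeds in $M$, and its image meets the 1-skeleton only along $[x,y]$.

Isotope $\tau$ by pushing the image of $e$ across the image of $E$ and slightly beyond, fixing the rest of the 1-skeleton. In $\wt M$, this replaces a segment of $e$ slightly larger than $[x,y]$ by an arc $\alpha'$ that is disjoint from $P$ and as close to $\alpha$ as we like. The translates of $e$ change in the same way.

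The new 1-skeleton of any tetrahedron lies arbitrarily close to the union of its old 1-skeleton and finitely many translates of $\alpha$. These translates lie in $\wt\Lambda$. Apply Lemma \ref{thick} to this union, for one tetrahedron in each orbit. It shows that if $\alpha'$ is close enough to $\alpha$, then no tetrahedron becomes thick at a new region. Hence no new pair becomes relevant.

Only finitely many regions $C'$ formed a relevant pair with a tetrahedron containing $e$. Their walls other than $P$ are closed sets disjoint from $\alpha$, and so is the union of all bindings. So we may take $\alpha'$ disjoint from all these $\partial C'$ and from the bindings. After a perturbation of the faces that fixes the 1-skeleton, the new position is admissible. Every point counted in its weight was counted before, while $x$ and $y$ are no longer counted. This contradicts minimality.
\end{proof}

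Let $(\sigma,C)$ be relevant. Some components of $\partial\sigma\cap\partial C$ may be circles in the interior of a face. We call these \emph{trivial}, and we do not remove them. By Lemma \ref{normal}, every other component has vertices of $\sigma$ on both sides, and crosses exactly those edges whose endpoints it separates.

Cut the sphere $\partial\sigma$ along the nontrivial components. The interior of a resulting piece remains connected when the disks bounded by trivial circles are removed. So its intersection with the edges lies either entirely in $C$ or entirely outside $C$. In the first case, call the (closed) piece \emph{inner}. Distinct inner pieces are disjoint, since each curve has $C$ on only one side.

An inner piece contains no vertex. Its complementary disks therefore partition the four vertices into two, three or four nonempty parts. The piece meets an edge in one segment if the endpoints lie in different parts, and misses the edge otherwise. It meets a face in a hexagon, a rectangle or the empty set, according as the vertices of the face lie in three parts, two parts or one part.

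\begin{definition}
A \emph{block} of $C$ in $\sigma$ is an inner piece with three or four parts. Its \emph{type} is its partition, which has the form $a|b|cd$ or $a|b|c|d$. A \emph{hexagon} of $C$ is a hexagonal intersection of a block of $C$ with a face.
\end{definition}

Blocks play the role of the special blocks of \cite{Li}, but they are subsurfaces of $\partial\sigma$. We need no information about $\Lambda$ deeper inside $\sigma$. A block of type $a|b|c|d$ has a hexagon in each face. A block of type $a|b|cd$ has hexagons in $abc$ and $abd$, and rectangles in $acd$ and $bcd$. The boundary of a hexagon of $C$ lies in $C$. It consists of three arcs in $\partial C$ and three \emph{edge sides}, one on each edge of the face.

\begin{lemma}\label{blocks}
Consider the hexagons and blocks of all regions together.
\begin{enumerate}
\item Each face of $\wt\tau$ contains at most one hexagon.
\item Each tetrahedron of $\wt\tau$ has at most two blocks. If it has two, then they are disjoint, and their types are $a|b|cd$ and $c|d|ab$ for some labeling of the vertices.
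\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two distinct hexagons $H,H'$ in a face $\Delta$ would have disjoint boundaries. The components of $\Delta-\partial H$ are the interior of $H$ and three corners, and none of them meets all three edges of $\Delta$. So none of them can contain $\partial H'$.

(2) By (1), distinct blocks have their hexagons in distinct faces. This gives the statement about number and types. Let $B,B'$ be blocks of regions $C,C'$, of types $a|b|cd$ and $c|d|ab$. If $C=C'$, we have seen that they are disjoint. Otherwise, the connected graph $\partial B'\cup(B'\cap\sigma^{(1)})$ lies in $C'$, so it misses $\partial B$. It meets the edge $cd$, which $B$ misses, so it is disjoint from $B$. Thus $B$ misses $\partial B'$. Since $B$ is connected and meets the edge $ab$, which $B'$ misses, we get $B\cap B'=\emptyset$.
\end{proof}

Call a hexagon $H$ of $C$ \emph{active} if there is a sequence of hexagons $H_0,\dots,H_j=H$ of $C$ such that $H_0$ lies in a face of a tetrahedron that is thick at $C$, and consecutive hexagons lie in a common block. Call a block active if its hexagons are. The next lemma explains the constant $2t$ in the definition of relevance.

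\begin{lemma}\label{active}
An active hexagon lies in an active block on each side of its face.
\end{lemma}

\begin{proof}
Let the \emph{level} of an active hexagon be the least possible $j$ above. The level is $\pi$-invariant, and if level $j$ occurs then so do all lower levels. By Lemma \ref{blocks}(1), there are at most $2t$ orbits of hexagons, so all levels are at most $2t-1$.

By induction on $j$, both tetrahedra adjacent to a hexagon of $C$ of level $j$ are within distance $j+1$ of a tetrahedron that is thick at $C$. Hence both form relevant pairs with $C$. In each of them, the inner piece containing the hexagon is a block, and it is active by definition.
\end{proof}

We now build a link from the active blocks, making all choices equivariantly. In each active hexagon, draw three \emph{rungs}: arcs parallel and close to the three edge sides, with endpoints on the adjacent arcs of $\partial C$. The rungs cut the hexagon into three thin strips and a central part. Removing the central parts from an active block leaves disjoint \emph{bands}. Each band is a rectangle whose two ends are rungs and whose two long sides lie in $\partial C$.
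\begin{itemize}
\item A block of type $a|b|c|d$ gives six bands, one across each edge.
\item A block of type $a|b|cd$ gives three bands. One crosses $ab$. One crosses $ac$, the face $acd$, and $ad$. One crosses $bc$, the face $bcd$, and $bd$.
\end{itemize}
In each tetrahedron $\sigma$, choose a collar of $\partial\sigma$ in which $\partial C$ is a product for every relevant pair $(\sigma,C)$. Push the bands into $\sigma$ along this collar, keeping only the rungs fixed. The long sides stay in the walls.

By Lemma \ref{blocks} the pushed bands of a tetrahedron are disjoint, and by Lemma \ref{active} exactly one band arrives at each rung from each side. So the bands form a $\pi$-invariant embedded surface $\wt R$, which is an $I$-bundle over its core $\wt K$, and each component of $\partial\wt R$ lies in a wall. The quotient is a compact embedded surface $R\subset M$, whose core is a link $K$. Because of the trivial circles, the interior of $R$ may meet $\Lambda$. This will not matter.

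\begin{lemma}\label{isstandard}
The link $K$ is isotopic to a sublink of a standard link.
\end{lemma}

\begin{proof}
Give a tetrahedron the state $ab|cd$ if it has an active block of type $a|b|cd$ or $c|d|ab$, and the empty state otherwise. By Lemma \ref{blocks}(2), this defines an assignment $q$.

In a face with an active hexagon, the cores of the three thin strips are disjoint arcs that join the three points of $K$ to the three edges. Call them tethers. An isotopy of the face, fixing its boundary, carries each tether to the straight segment from its foot on an edge to the marked point next to that edge. Extend these isotopies to an isotopy of $M$ that preserves every simplex.

Now consider the cores of the bands of a tetrahedron $\sigma$, before they are pushed in. They are disjoint arcs in $\partial\sigma$. Each consists of two straight tethers and at most one normal arc, and has the same endpoints and crosses the same edges as one of the shadows of $q(\sigma)$.

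The crossings along each edge also occur in the same order as for the shadows. Indeed, an edge is crossed twice only if there are active blocks $B,B'$ of types $a|b|cd$ and $c|d|ab$, and the edge joins $\{a,b\}$ to $\{c,d\}$. In that case $B'$ lies in the complementary disk of $B$ that contains $cd$. So the crossing belonging to $B$ is the one nearer to $\{a,b\}$, as it is for the shadows.

We may therefore slide the crossings along the edges to those of the shadows, keeping the tethers straight. A face cut along its tethers is a disk, so the normal arcs can then be straightened too. This is an isotopy in $\partial\sigma$, fixing endpoints, from the cores to the corresponding shadows. Pushing it into $\sigma$ gives an isotopy, fixing endpoints, from $K\cap\sigma$ to a union of chords of $q(\sigma)$. Thus $K$ is isotopic to a closed 1-manifold contained in $K_q$.
\end{proof}

It remains to find the degeneracy curves among the components of $K$.

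\begin{lemma}\label{essential}
Let $P,P'$ be consecutive walls of a region $C$. Then some component of $\wt R$ has one boundary component in $P$ and the other in $P'$, and covers an annulus of $R$ whose core is homotopically nontrivial in $M$.
\end{lemma}

\begin{proof}
Let $F$ be the page between $P$ and $P'$, and let $\beta=\partial F$ be the binding. Let $g$ generate the stabilizer of $P$. By (L2), the group $\langle g\rangle$ has finite index in the stabilizer of $C$, and preserves every wall and page of $C$. Since $p\geq3$, it is also the stabilizer of the unordered pair $\{P,P'\}$. Let $\wt K_0$ be the union of the components of $\wt K$ whose rungs join $P$ to $P'$.

A \emph{passage} of an edge $e$ of $\wt\tau$ is the closure of a component of $e\cap\intr C$. Both its endpoints lie on $\partial C$, because the vertices lie outside $C$. Define $g$-invariant 1-cochains on $\wt\tau$, with coefficients in $\Z/2$, by
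\[u(e)=\#\{\text{passages of $e$ joining $P$ to $P'$}\},\qquad v(e)=e\cdot F.\]
The first count is finite because $P$ and $P'$ are disjoint closed sets. The intersection number is defined because $e$ misses $\partial F$ and $\partial e$ misses $F$. We make three observations.

\smallskip
\emph{(a) If $e$ is thin at $C$, then $u(e)=v(e)$.} The pages cut $C$ into $p$ sectors, one containing each wall. A passage that meets no page other than $F$ has odd intersection number with $F$ exactly when it joins $P$ to $P'$. A passage that meets another page $F'$ meets only that page. It therefore misses $F$, and ends on walls adjacent to $F'$. Since $p\geq3$, it does not join $P$ to $P'$.

\smallskip
\emph{(b) For every face $\Delta$ we have $\delta v(\Delta)=\Delta\cdot\beta$, and this vanishes if $\partial\Delta$ is thin at $C$.} Every page is a locally finite 2-chain with boundary $\beta$. So $\Delta\cdot\beta$ equals the intersection number of $\partial\Delta$ with any page, and a thin loop misses some page.

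\smallskip
\emph{(c) For every face $\Delta$ we have $\delta u(\Delta)=\Delta\cdot\wt K_0$.} Suppose first that $\Delta$ is a face of a tetrahedron that is thick at $C$, or that $\Delta$ contains an active hexagon of $C$. Then $\Delta$ is a face of some $\sigma$ with $(\sigma,C)$ relevant. The inner pieces meet $\Delta$ in rectangles and at most one hexagon, which is active. The passages on $\partial\Delta$ are the sides of these polygons that lie on edges. The two passages of a rectangle join the same walls, so they cancel. What remains is the number of edge sides of the hexagon that join $P$ to $P'$, and this is the number of points where $\wt K_0$ crosses $\Delta$. In every other case, $\wt K_0$ misses $\Delta$ and $\partial\Delta$ is thin at $C$. Then $\delta u(\Delta)=\delta v(\Delta)=0$ by (a) and (b).

\smallskip
Pass to $M_g=\wt M/\langle g\rangle$. Modulo $g$, only finitely many tetrahedra form a relevant pair with $C$. Hence $K_0=\wt K_0/\langle g\rangle$ is compact, and by (a) the cochain $u+v$ has finite support in $M_g$. Let $\beta_0=\beta/\langle g\rangle$, a circle that generates $H_1(M_g;\Z/2)\cong\Z/2$.

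The cycle $z=K_0+\beta_0$ lies in the complement of the 1-skeleton, which deformation retracts to the dual graph. So, writing $^*$ for dual cells, $z$ is homologous to $\sum_\Delta(\Delta\cdot z)\Delta^*$. By (b) and (c),
\[\sum_\Delta(\Delta\cdot z)\,\Delta^*=\sum_\Delta\delta(u+v)(\Delta)\,\Delta^*=\partial\sum_e(u+v)(e)\,e^*,\]
and the last sum is finite. Thus $[K_0]=[\beta_0]\neq0$, and some component of $K_0$ is homotopically nontrivial.

Consider the component of $\wt R$ containing a lift of this curve. Its stabilizer in $\pi$ is nontrivial and preserves $\{P,P'\}$. So the stabilizer lies in $\langle g\rangle$, and preserves each of the two boundary components. The quotient is the required annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If the flow has no singular orbits, take the empty sublink. Otherwise, choose a cyclic orientation of the walls of each region, equivariantly. This is possible because stabilizers act by rotations. For each boundary leaf $A$, apply Lemma \ref{essential} to a wall $P$ covering $A$ and to its successor $P'$. This gives an annulus $R_A\subset R$, one of whose boundary components is an essential simple closed curve $d_A\subset A$.

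The annulus $R_A$ determines the orbit of the pair $\{P,P'\}$. Since $p\geq3$, it determines the orbit of $P$, and hence $A$. So the annuli $R_A$ are distinct components of $R$, and the union of their cores is a sublink of $K$ isotopic to $\bigcup_A d_A$. By (L4) and Lemma \ref{isstandard}, $D$ is isotopic to a sublink of a standard link.

There are $4^t$ assignments $q$, and each $K_q$ has at most $6t$ components. This gives the bounds $4^t\cdot2^{6t}=2^{8t}$ and $6t$. Finally, every region has a hexagon by Lemma \ref{essential}, and there are at most $2t$ orbits of hexagons. So there are at most $2t$ singular orbits.
\end{proof}

We also obtain an effective form of the length bound in \cite[Corollary 4.1]{Li}.

\begin{corollary}
Let $M$ be hyperbolic, with a triangulation by $t$ tetrahedra whose lifts have diameter at most $\rho$. Then every pseudo-Anosov flow on $M$ satisfies $\sum_\gamma p_\gamma\,\ell(\gamma)\leq 6t\rho$. Here $\gamma$ runs over the singular orbits, $p_\gamma$ is the number of prongs, and $\ell(\gamma)$ is the length of the geodesic homotopic to $\gamma$.
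\end{corollary}

\begin{proof}
The sum is the total length of the geodesics homotopic to the components of $D$. By Theorem \ref{thmB}, $D$ is isotopic to a union of at most $6t$ chords. Each chord is homotopic, fixing its endpoints, to a path of length at most $\rho$.
\end{proof}

\section{Finiteness of Singular Orbits}\label{orbits}

To prove Theorem \ref{thmA}, we bound the number of singular data with a given degeneracy link. We use the following results about compact orientable 3-manifolds.

\begin{enumerate}
\item[(S1)] An irreducible manifold can be cut along disjoint incompressible tori into pieces that are atoroidal or Seifert fibered. Such a family of tori that is minimal under inclusion is unique up to isotopy \cite[Theorem 1.9]{Hatcher}. This is the JSJ decomposition.
\item[(S2)] In a connected Seifert fibered manifold with nonempty boundary, a family of disjoint incompressible tori is isotopic to a union of fibers \cite[Proposition 1.11]{Hatcher}. If the base orbifold has negative Euler characteristic, then the fibration is unique up to isotopy \cite[Theorem VI.18]{Jaco}.
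\item[(S3)] A pseudo-Anosov flow on a closed Seifert fibered manifold is, up to finite covers, orbit equivalent to a geodesic flow \cite{BF}. In particular, it has no singular orbits.
\item[(S4)] A closed manifold triangulated with $t$ tetrahedra contains at most $2t$ disjoint, pairwise non-parallel, two-sided closed essential surfaces \cite{Bachman}.
\end{enumerate}

Fix a nonempty link $D\subset M$ that is the degeneracy link of some pseudo-Anosov flow.

\begin{lemma}\label{seifert}
There is a Seifert fibered submanifold $S\subset M$, possibly disconnected, that contains $D$ as a union of regular fibers, meets $D$ in each of its components, and has the following property. For any pseudo-Anosov flow whose degeneracy link is isotopic to $D$, the singular data can be isotoped so that:
\begin{enumerate}
\item each $V_\gamma$ is the preimage of a disk, with at most one cone point, in the interior of the base orbifold of $S$;
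\item the degeneracy curves are fibers, and each component of $S$ contains as many of them as it contains components of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tubular neighborhood $N$ of $D$, and let $Y=M-\intr N$. No component of $D$ lies in a ball, since each is homotopically nontrivial. As $M$ is irreducible, so is $Y$. Remove from $Y$ an open product neighborhood of its JSJ tori, and let $S_0$ be the union of the pieces that meet $\partial Y$.

Consider a flow as in the statement. Enlarge each $V_\gamma$ slightly to a solid torus $W_\gamma$, and put $W=\bigcup W_\gamma$. Each $W_\gamma$ has a Seifert fibration in which $\gamma$ is a fiber of multiplicity $m$ and the $n$ degeneracy curves are regular fibers. The singular data are isotopic to $W$ together with $n$ fibers on each $\partial W_\gamma$. After an isotopy, the degeneracy link is $D$, and $N$ is a union of fibers in $\intr W$. Then $Q_\gamma=W_\gamma\cap Y$ fibers over an orbifold of Euler characteristic $1/m-n$. This is negative because $nm\geq3$.

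The tori $\partial W_\gamma$ are incompressible in $Y$. This is clear on the side of $Q_\gamma$. On the other side, $M-\intr W$ is irreducible for the same reason as $Y$. If its boundary were compressible, it would be a solid torus and $\pi$ would be cyclic. That is impossible, as $M$ is closed and $\wt M\cong\R^3$.

Add to $\partial W$ the JSJ tori of $M-\intr W$, and discard tori until the family is minimal. By (S1), after an isotopy supported in $\intr Y$, every $Q_\gamma$ lies in $S_0$, with $\partial W_\gamma\subset\intr S_0$. Every component of $S_0$ contains some $Q_\gamma$. If that component is atoroidal, then $\partial W_\gamma$ is boundary parallel in it. Since $Q_\gamma$ is not $T^2\times I$, the component is then homeomorphic to $Q_\gamma$. So in all cases $S_0$ is Seifert fibered.

Fix a fibration of $S_0$, independently of the flow. By (S2), a further isotopy makes each $Q_\gamma$ a union of its fibers, and the two fibrations of $Q_\gamma$ then have the same boundary slopes. In particular, the fibers of $S_0$ on $\partial N$ are longitudes. So the fibration extends over $S=S_0\cup N$ with the components of $D$ as regular fibers. Fix such an extension, again independently of the flow. Now $W_\gamma$ is a fibered solid torus in $S$, so it lies over a disk with at most one cone point, and the fibers on its boundary have the degeneracy slope. It contains exactly $n$ components of $D$, which gives (2).
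\end{proof}

\begin{lemma}\label{cone}
The manifold $S$ has at most $6t$ exceptional fibers.
\end{lemma}

\begin{proof}
Let $\mathcal O_j$ be the components of the base orbifold, and let $k_j$ be the number of cone points of $\mathcal O_j$. By Lemma \ref{seifert}, each component of $S$ contains a singular orbit of a flow with degeneracy link $D$. So there are at most $2t$ components, by Theorem \ref{thmB}. In $\mathcal O_j$, choose nested disks containing $2,3,\dots,k_j$ cone points. Let $Z_{j,i}$ be the preimage of the disk with $i$ cone points, and let $T_{j,i}=\partial Z_{j,i}$.

Each $T_{j,i}$ is incompressible in $M$. Otherwise, since $M$ is irreducible, it lies in a ball or bounds a solid torus. A fiber on $T_{j,i}$ is homotopic to a component of $D$, so it is homotopically nontrivial, which excludes the ball. The solid torus is not $Z_{j,i}$, because $i\geq2$, and its meridian is not a fiber. So the fibration of $Z_{j,i}$ would extend over $M$, contradicting (S3).

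The tori $T_{j,i}$ with $2\leq i<k_j$ are pairwise non-parallel. Suppose that $T_{j,i}$ and $T_{j',i'}$ cobound a product, where $i<i'$ if $j=j'$. Both tori separate $M$, so the product is the part of $M$ between them, and it contains the incompressible torus $T_{j,i+1}$. Then $Z_{j,i+1}-\intr Z_{j,i}$ is a product too. This is false, as it fibers over an annulus with a cone point and so has nonabelian fundamental group.

By (S4), $\sum_j\max(k_j-2,0)\leq2t$. Therefore $\sum_jk_j\leq2t+2\cdot2t=6t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $D$ and $S$ as above, and let $d_j$ be the number of components of $D$ over $\mathcal O_j$. By Lemma \ref{seifert}, the singular data of a flow with degeneracy link isotopic to $D$ are described by disjoint disks in the orbifolds $\mathcal O_j$. Each disk contains at most one cone point and is labeled by a positive integer, its number of degeneracy curves. The labels in $\mathcal O_j$ add up to $d_j$.

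Isotopies of the base that are supported away from the cone points and the boundary lift to $S$ and extend to $M$. By such isotopies we can shrink the disks that contain cone points to standard ones, and move the other disks to any prescribed positions in their components. So the singular data are determined up to isotopy by the label at each cone point, taken to be $0$ if the cone point lies in no disk, and by the list of labels of the remaining disks in each $\mathcal O_j$.

Encode this information for $\mathcal O_j$ by a binary word. For each cone point, in a fixed order, write $n$ zeros followed by a one, where $n$ is its label. Then, for each remaining disk, with label $n$, write $n-1$ zeros followed by a one. The word has length $d_j+k_j$ and determines the labels. By Theorem \ref{thmB} and Lemma \ref{cone}, $\sum_j(d_j+k_j)\leq12t$.

So each degeneracy link, including the empty one, comes from at most $2^{12t}$ isotopy classes of singular data. By Theorem \ref{thmB}, the total is at most $2^{8t}\cdot2^{12t}=2^{20t}$.
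\end{proof}

Following \cite{BTZ}, a pseudo-Anosov flow on an oriented manifold is \emph{strictly positive relative to} a link $L$ if the following hold: $L$ is a union of closed orbits; the flow has a Birkhoff section whose negative boundary components all lie along $L$; and every closed surface that is positively transverse to the flow away from the singular orbits meets $L$ transversely in at least one point.

\begin{proof}[Proof of Corollary \ref{positive}]
By \cite[Theorem 1.3]{BTZ}, for any link $L$ in any closed oriented 3-manifold, the pseudo-Anosov flows that are strictly positive relative to $L$ form finitely many orbit equivalence classes. By Theorem \ref{thmA}, after conjugating each flow by a homeomorphism isotopic to the identity, its singular orbits form one of finitely many links $L$.
\end{proof}

\section{Abundance of Singular Orbits}\label{examples}

We prove Theorem \ref{thmC} with a construction of Barbot--Fenley \cite[\S 8]{BF}; see also \cite{BF2}. We need the following special case.

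Let $\Sigma$ be a disjoint union of compact planar surfaces, with each boundary circle labeled incoming or outgoing. Let $X$ be a graph of which $\Sigma$ is a regular neighborhood. Suppose that every vertex has even valence at least four, that every edge has an incoming circle on one side and an outgoing circle on the other, and that every boundary circle runs along an even number of edges. Pair the outgoing tori of $\Sigma\times S^1$ with the incoming tori, and glue them by maps that do not match the slopes of the $S^1$ fibers. Then the resulting closed manifold carries a pseudo-Anosov flow whose singular orbits are the fibers over the vertices of valence at least six.

\begin{proof}[Proof of Theorem \ref{thmC}]
Consider two graphs in the sphere. The graph $X_0$ is a chain of three round circles, in which the outer two bound disjoint disks and the middle one crosses each of them twice. It has four vertices of valence four, and its complement consists of four bigons and two quadrilaterals. The graph $X_1$ consists of two vertices joined by six edges, and its complement consists of six bigons. In both cases, the checkerboard coloring has three faces of each color. So both graphs satisfy the conditions above for the same surface $\Sigma$, a sphere with three incoming and three outgoing holes.

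Arrange $k$ copies of $\Sigma\times S^1$ cyclically. Glue the three outgoing tori of each copy to the three incoming tori of the next, by fixed orientation-reversing maps that exchange the two circle factors. The resulting closed orientable manifold $M_k$ is a $k$-fold cover of $M_1$. So it has a triangulation with $kt_0$ tetrahedra, where $t_0$ is the size of a triangulation of $M_1$.

Given $J\subset\{1,\dots,k\}$, use $X_1$ in the copies indexed by $J$, and $X_0$ in the others. This gives a pseudo-Anosov flow on $M_k$ whose singular orbits are two fibers in each copy indexed by $J$. Its degeneracy curves are homotopic to nonzero powers of these fibers.

It remains to check that nonzero powers of the fibers of different copies are not conjugate. Consider the Bass--Serre tree of the decomposition, and let $h$ be a nonzero power of the fiber at a vertex $w$. Then $h$ fixes every edge at $w$. At an adjacent vertex, $h$ projects to a nontrivial element of $\pi_1(\Sigma)$, which preserves only one boundary line of the universal cover of $\Sigma$. So $h$ fixes only one edge there. The fixed set of $h$ is thus the star of $w$, which determines $w$. Hence the conjugacy class of $h$ determines the copy, and both the singular orbits and the degeneracy link determine $J$.
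\end{proof}

\section{Further Questions}

Theorem \ref{thmA} counts singular data and not flows. On hyperbolic manifolds the number of flows is finite \cite{GL}, and the number of Anosov flows is bounded in terms of the number of tight contact structures \cite{BC}.

\begin{question}
Is there a constant $c$ such that a closed 3-manifold triangulated with $t$ tetrahedra carries at most $c^t$ transitive pseudo-Anosov flows up to orbit equivalence?
\end{question}

The manifolds in Theorem \ref{thmC} are graph manifolds.

\begin{question}
Can the number of isotopy classes of links of singular orbits grow exponentially in $t$ along a sequence of hyperbolic manifolds?
\end{question}

Finally, Theorem \ref{thmB} lists candidates but does not test them. The following is a version of \cite[Question 5.3]{Li}.

\begin{question}
Is there an algorithm that decides whether a given sublink of a standard link is the degeneracy link of a pseudo-Anosov flow?
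\end{question}

\begin{thebibliography}{BTZ26}

\bibitem[AL03]{AL} I. Agol and T. Li, \emph{An algorithm to detect laminar 3-manifolds}, Geom. Topol. \textbf{7} (2003), 287--309.

\bibitem[Bac04]{Bachman} D. Bachman, \emph{A note on Kneser--Haken finiteness}, Proc. Amer. Math. Soc. \textbf{132} (2004), 899--902.

\bibitem[BC26]{BC} J. Bowden and V. Colin, \emph{On the finiteness of Anosov flows on 3-manifolds via contact geometry}, arXiv:2609.03700.

\bibitem[BF13]{BF} T. Barbot and S. R. Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. \textbf{17} (2013), 1877--1954.

\bibitem[BF15]{BF2} T. Barbot and S. R. Fenley, \emph{Classification and rigidity of totally periodic pseudo-Anosov flows in graph manifolds}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1681--1722.

\bibitem[BM25]{BM} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

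\bibitem[BP26]{BP} T. Barthelm\'e and N. Paulet, \emph{Uniqueness of gluings and virtual finiteness of pseudo-Anosov flows on graph manifolds}, arXiv:2608.13526.

\bibitem[Bri95]{Brittenham} M. Brittenham, \emph{Essential laminations and Haken normal form}, Pacific J. Math. \textbf{168} (1995), 217--234.

\bibitem[BTZ26]{BTZ} T. Barthelm\'e, C. C. Tsang and J. Zung, \emph{Finiteness of veering triangulations}, arXiv:2607.10398.

\bibitem[Cal01]{CalSmooth} D. Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001), 579--585.

\bibitem[Cal07]{CalBook} D. Calegari, \emph{Foliations and the geometry of 3-manifolds}, Oxford University Press, 2007.

\bibitem[FO84]{FO} W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology \textbf{23} (1984), 117--125.

\bibitem[Gab99]{Gabai} D. Gabai, \emph{Essential laminations and Kneser normal form}, J. Differential Geom. \textbf{53} (1999), 517--574.

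\bibitem[GL26]{GL} D. Gabai and L. Q. Li, \emph{Finiteness of Anosov and pseudo-Anosov flows on hyperbolic 3-manifolds}, arXiv:2610.24190.

\bibitem[GO89]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. \textbf{130} (1989), 41--73.

\bibitem[Hat07]{Hatcher} A. Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes, 2007.

\bibitem[Jac80]{Jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem[Li26]{Li} L. Q. Li, \emph{Finiteness of singular orbits of pseudo-Anosov flows}, arXiv:2608.11377.

\end{thebibliography}

\end{document}
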